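\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{graphicx,enumitem,tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\antishriek}{\text{\raisebox{\depth}{\textexclamdown}}}
\DeclareMathOperator{\Disj}{Disj}
\DeclareMathOperator{\hoDisj}{hoDisj}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
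\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Forests and the Koszul Property for Prefactorization Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Idrissi and Rabinovich that the colored operad of prefactorization algebras on a space $M$ is Koszul.
  We compute the cohomology of the bar construction directly, by removing the bottom vertex of a tree and showing that the resulting complex of forests is acyclic.
\end{abstract}

\tableofcontents

\section{Introduction}

A prefactorization algebra on a space $M$ assigns a cochain complex to each open set, and a multiplication to each finite family of disjoint open sets inside a larger one.
Costello and Gwilliam~\cite{CG17} use this structure to organize the observables of a quantum field theory.
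It is governed by a colored operad $\Disj_M$, and a notion of prefactorization algebra up to homotopy comes from a resolution of that operad.
Idrissi and Rabinovich obtained a small resolution from the following result~\cite[Theorem~A]{IR24}, of which we give a new proof.

\begin{thmABC}[See Proposition~\ref{prop presentation}, Theorem~\ref{thm bar}]\label{thmA}
  For every topological space $M$, and in particular every manifold, the operad $\Disj_M$ of prefactorization algebras on $M$ is a Koszul quadratic-linear colored operad.
\end{thmABC}

We use the same generators and relations as~\cite{IR24}, so the resulting resolution $\hoDisj_M$ is also the same.

The proof in~\cite{IR24} is the only earlier one that we know.
It first verifies the maximality condition on the relations by listing their cubic consequences and solving a linear system in nine unknowns.
It then splits the associated quadratic operad into two factors, whose Koszul property is deduced from that of the dual numbers and of the commutative operad.
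Finally, it recombines the factors with the theorem on distributive laws (see~\cite{Mar96} and \cite[Section~8.6]{LV12}).
Another possible route is through the criteria based on PBW and Gr\"obner bases~\cite{Hof10,DK10,KK20}, which rest on the theory of shuffle operads and admissible orders.

Our proof uses no such criterion, and does not assume that any other operad is Koszul.
The maximality condition holds because the listed relations are visibly all the relations among monomials with at most two vertices.
The Koszul property itself comes from one lemma:
\begin{center}
  \emph{the complex of forests with at least two leaves is acyclic.}
\end{center}
A tree of the bar construction consists of a bottom vertex, the branch containing a chosen leaf, and a forest of other branches.
By the lemma, only forests with one leaf contribute to cohomology, and induction on the number of leaves finishes the proof.
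The only homological tools needed are the long exact sequence and the K\"unneth formula.

Several ingredients are borrowed.
The presentation of $\Disj_M$, the description of its quadratic part, and the reduction to a normal form in Proposition~\ref{prop presentation} come from~\cite{IR24}.
We include their short proofs.
Working with the full space of relations of length at most two is standard for inhomogeneous quadratic algebras~\cite[Chapter~5]{PP05}.
The grafting homotopy in Lemma~\ref{lem forests} is modeled on the usual contraction of the bar construction with coefficients (see \cite{Fre04} and \cite[Section~6.5]{LV12}).
For $M=\emptyset$, our computation reduces to the classical description of the homology of the space of trees by combs, for which see Robinson--Whitehouse~\cite{RW96}.

\subsection{Outline}

Section~\ref{sec operad} recalls what must be proved and treats the presentation of $\Disj_M$.
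Section~\ref{sec koszul} computes the bar construction and completes the proof of Theorem~\ref{thmA}.
Section~\ref{sec consequences}, which is not needed for the proof, counts the generators of the resolution and gives two examples.

\subsection{Conventions}

\begin{enumerate}[nosep]
  \item The space $M$ is fixed and omitted from the notation. The colors of all operads are the open subsets of $M$, including $\emptyset$. The symbol $\sqcup$ denotes a union of disjoint subsets.
  \item We work over a field $\KK$. Its characteristic plays no role in our arguments. It should be zero for the general facts quoted from~\cite{LV12}.
  \item As in the presentation of~\cite{IR24}, every operation has at least one input (see Remark~\ref{rmk nullary}).
  \item Trees are rooted and non-planar, with labeled leaves at the top. The \emph{parent} of a vertex is the vertex directly below it. The \emph{bottom vertex} is the one without a parent, and the trees standing on its inputs are its \emph{branches}.
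  \item The free operad on $E$ is $\cT(E)$. Its basis trees are called \emph{monomials}, and $\cT^{(2)}(E)$ is spanned by those with two vertices.
\end{enumerate}

\section{The operad and its presentation}\label{sec operad}

\subsection{Koszul quadratic-linear operads}

We recall the definitions from~\cite[Sections~7.3, 7.4 and~7.8]{LV12}; see~\cite{vdL03} for the colored setting.
Let $\cP=\cT(E)/(R)$, with $E$ in degree zero and $R\subseteq E\oplus\cT^{(2)}(E)$.
Let $qR$ be the projection of $R$ to $\cT^{(2)}(E)$, and put $q\cP=\cT(E)/(qR)$.
This operad is graded by a weight $\wt$, for which $E$ has weight one.

The bar construction of $q\cP$ is spanned by trees whose vertices carry suspended operations of positive weight, and its differential contracts internal edges.
The \emph{syzygy degree} of a tree is $\sum_v(\wt(v)-1)$.
The differential raises it by one, and the cohomology in syzygy degree zero is the Koszul dual cooperad $q\cP^{\antishriek}$.

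\begin{definition}\label{def koszul}
  The quadratic-linear operad $\cP$ is \textbf{Koszul} if:
  \begin{description}[nosep]
    \item[(ql1)] $R\cap E=0$;
    \item[(ql2)] $(R\circ_{(1)}E+E\circ_{(1)}R)\cap\cT^{(2)}(E)\subseteq R\cap\cT^{(2)}(E)$, where $\circ_{(1)}$ denotes the span of the partial composites;
    \item[(K)] $q\cP$ is Koszul, i.e., the cohomology of its bar construction is concentrated in syzygy degree zero.
  \end{description}
\end{definition}

\subsection{The operad \texorpdfstring{$\Disj$}{Disj}: tight and loose operations}

\begin{definition}
  The operad $\Disj$ has one basis operation $m^V_{U_1,\dots,U_k}$, with inputs $U_1,\dots,U_k$ and output $V$, whenever the $U_i$ are pairwise disjoint open subsets of the open set $V$.
  A composite or a permutation of basis operations is the basis operation with the resulting colors.
\end{definition}

An algebra over $\Disj$ is thus a family of complexes $\cF(U)$ with unary, binary and higher maps $\cF(U_1)\otimes\dots\otimes\cF(U_k)\to\cF(V)$ that are compatible with identities, permutations and composition.
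This is the definition of a \textbf{prefactorization algebra}.

\begin{definition}
  The \textbf{gap} of $m^V_{U_1,\dots,U_k}$ is the set $V\setminus(U_1\sqcup\dots\sqcup U_k)$.
  The operation is \textbf{tight} if its gap is empty, and \textbf{loose} otherwise.
  Its \textbf{weight} is $k-1$ if it is tight, and $k$ if it is loose.
\end{definition}

The gap of a partial composite is the union of the gaps of its two factors, so
\begin{center}
  \emph{a composite is tight if and only if both factors are tight.}
\end{center}
Weights therefore add under composition, unless both factors are loose, in which case the weight drops by one.
Let $\gr\Disj$ be the graded operad associated to the filtration by weight.
It has the same basis and composition as $\Disj$, except that \emph{the composite of two loose operations is zero}.

The operations of weight zero are the identities.
Those of weight one are
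\[
  \iota_U^V\coloneqq m_U^V\quad(U\subsetneq V),
  \qquad
  \mu_{U,V}\coloneqq m_{U,V}^{U\sqcup V}\quad(U\cap V=\emptyset).
\]
Let $E$ be their span; the transposition exchanges $\mu_{U,V}$ and $\mu_{V,U}$.
Let $R$ be spanned by the following elements, for all colors where they are defined, and by their images under permutations of the inputs:
\begin{gather}
  \iota_V^W\circ\iota_U^V-\iota_U^W, \tag{$R_1$}\\
  \mu_{U\sqcup V,W}\circ_1\mu_{U,V}-\mu_{U,V\sqcup W}\circ_2\mu_{V,W}, \tag{$R_2$}\\
  \mu_{V,W}\circ_1\iota_U^V-\iota_{U\sqcup W}^{V\sqcup W}\circ\mu_{U,W}. \tag{$R_3$}
\end{gather}
This is the presentation of~\cite[Section~2.3]{IR24}.
Passing to $qR$ replaces $R_1$ by $\iota_V^W\circ\iota_U^V$ and leaves $R_2$ and $R_3$ unchanged.

\begin{proposition}\label{prop presentation}
  The inclusion of $E$ induces isomorphisms
  \[
    \cT(E)/(R)\cong\Disj,\qquad \cT(E)/(qR)\cong\gr\Disj,
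  \]
  and $R$ satisfies (ql1) and (ql2).
\end{proposition}

\begin{proof}
  The relations hold in the respective targets, so both maps are defined.
  Fix pairwise disjoint inputs $U_1,\dots,U_k$ and an output $V$ containing their union $U$; in all other colors, both sides vanish.
  The \emph{standard monomial} is the comb $\mu(1,\mu(2,\dots,\mu(k-1,k)\dots))$, followed by $\iota_U^V$ if $U\neq V$.
  It has at most one loose vertex, so it maps to $m^V_{U_1,\dots,U_k}$ in both targets.
  It suffices to show that it spans both sources.

  Given any monomial, use $R_3$ to move every $\iota$ below every $\mu$.
  The result is a binary tree followed by a chain of $\iota$'s from $U$ to $V$.
  Use $R_2$ to move leaf $1$ down, one step at a time, until it is attached to the lowest $\mu$.
  Repeat with leaf $2$ in the other branch, and so on, until the binary tree is the comb.
  If the chain has length at least two, it equals $\iota_U^V$ modulo $R$ and vanishes modulo $qR$.
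  This proves the two isomorphisms.

  Next, we claim that
  \begin{equation}\label{eq kernel}
    R=\ker\bigl(E\oplus\cT^{(2)}(E)\to\Disj\bigr).
  \end{equation}
  Monomials with the same colors map to the same basis operation, so the kernel is spanned by the differences of such monomials with one or two vertices.
  In arity one, each $\iota\circ\iota$ differs from the single $\iota$ with its colors by a relation $R_1$.
  In arity two, a tight operation has only the monomial $\mu$; for a loose one, each $\mu\circ_i\iota$ differs from the single monomial $\iota\circ\mu$ by a relation $R_3$.
  In arity three, the monomials are the three bracketings, whose differences are relations $R_2$.
  This proves~\eqref{eq kernel}.

  Since $E$ embeds in $\Disj$, condition (ql1) holds.
  The left-hand side of (ql2) lies in $\cT^{(2)}(E)$ and maps to zero in $\Disj$, so it lies in $R$ by~\eqref{eq kernel}.
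\end{proof}

\begin{remark}\label{rmk nullary}
  The exclusion of operations without inputs is forced by the statement of Theorem~\ref{thmA}.
  A quadratic-linear operad is augmented, whereas a nullary operation $u$ with output $\emptyset$ would satisfy $\mu_{U,\emptyset}\circ_2u=\id_U$, which rules out an augmentation.
\end{remark}

\section{The Koszul property}\label{sec koszul}

It remains to prove condition (K), that is, to compute the bar construction of $\gr\Disj$.
Its components vanish unless the input colors are pairwise disjoint, so we fix pairwise disjoint open sets $U_1,\dots,U_k$.
Throughout, $J$ is a nonempty subset of $\{1,\dots,k\}$, and $V,X,Y$ are open sets.

\subsection{Trees and forests}

\begin{definition}
  A \textbf{tree on $J$ with output $V$} has its leaves labeled bijectively by $J$ and its edges colored by open sets.
  The leaf $j$ has color $U_j$, the root edge has color $V$, and the colors around each vertex are those of a non-identity basis operation of $\Disj$.
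  The tree with no vertex is allowed.

  A \textbf{forest on $J$ with output $V$} is a set of trees whose leaf sets partition $J$, and whose outputs are pairwise disjoint with union $V$.
\end{definition}

Each vertex is tight or loose, and \emph{a tight vertex has at least two inputs}, since it is not an identity.
If a tree or forest on $J$ has $n$ vertices, of which $\ell$ are loose, we define its \emph{degree} to be $|J|-1+\ell-n$.
For a tree, this is the syzygy degree.

To \emph{delete} a vertex $v$ means the following.
\begin{itemize}
  \item If $v$ has a parent, we merge $v$ into its parent. This is allowed unless both are loose.
  \item If $v$ is the bottom vertex of a tree in a forest, we erase it, and its branches become trees of the forest. This is allowed only if $v$ is tight.
\end{itemize}
An allowed deletion preserves the output and the number $\ell$, and raises the degree by one.

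For signs, we order the vertices and write a tree or forest as $v_1\wedge\dots\wedge v_n$, so that a reordering acts by its signature.
A merged vertex keeps the name of the parent.
Set
\[
  d(v_1\wedge\dots\wedge v_n)=\sum_i(-1)^{i-1}\,v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_n,
\]
where the $i$-th term is the result of deleting $v_i$.

\begin{definition}
  The complex $B(J;V)$ is spanned by the trees on $J$ with output $V$, and $d$ sums over the allowed deletions of vertices that have a parent.
  The complex $F(J;V)$ is spanned by the forests on $J$ with output $V$, and $d$ sums over all allowed deletions.
\end{definition}

Up to an overall sign of $d$, the complex $B(J;V)$ is the component of the bar construction of $\gr\Disj$ with inputs $(U_j)_{j\in J}$ and output $V$.
The rules for a forest are those for a tree, applied after standing the forest on one extra loose vertex.
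This shows that $d^2=0$ on $F(J;V)$ as well: two successive deletions are allowed exactly when they merge no two loose vertices, and performing them in the other order only changes the sign.

Let $S(J;V)$ be the span of the trees whose bottom vertex is loose.
Such a vertex is never deleted and stays loose, so $S(J;V)$ is a subcomplex of both $B(J;V)$ and $F(J;V)$, with the same differential.
Its branches form an arbitrary forest with output $Y\subsetneq V$, and it absorbs only tight vertices.
Placing it last in the order and removing it therefore gives an isomorphism of complexes
\begin{equation}\label{eq loose}
  S(J;V)\cong\bigoplus_{Y\subsetneq V}F(J;Y),
\end{equation}
which lowers $\ell$ by one (Figure~\ref{fig roots}, left).

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[thick,font=\small]
    \draw (0,-.7) node[below] {$V$} -- (0,0);
    \draw (0,0) -- (-.7,1) (0,0) -- (0,1) (0,0) -- (.7,1);
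    \draw[fill=white] (0,0) circle (.09);
    \draw[rounded corners] (-1.1,1) rectangle (1.1,1.7);
    \node at (0,1.35) {$F(J;Y)$};
    \node[right] at (.2,-.1) {$Y\subsetneq V$};
    \begin{scope}[xshift=6cm]
      \draw (0,-.7) node[below] {$V$} -- (0,0);
      \draw (0,0) -- (-1.4,1) (0,0) -- (.6,1) (0,0) -- (1.8,1);
      \fill (0,0) circle (.09);
      \draw[rounded corners] (-2.3,1) rectangle (-.5,1.7);
      \node at (-1.4,1.35) {$B(A;X)$};
      \draw[rounded corners] (0,1) rectangle (2.5,1.7);
      \node at (1.25,1.35) {$F(J\setminus A;Y)$};
      \node[right] at (.3,-.1) {$X\sqcup Y=V$};
    \end{scope}
  \end{tikzpicture}
  \caption{Removing a loose bottom vertex (left) or a tight one (right).}\label{fig roots}
\end{figure}

\subsection{Cohomology of the two complexes}

\begin{lemma}\label{lem forests}
  If $|J|\geq2$, then $F(J;V)$ and $S(J;V)$ are acyclic for every $V$.
\end{lemma}

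\begin{proof}
  We first contract the quotient $F(J;V)/S(J;V)$.
  It has a basis consisting of the forests $\Phi$ with at least two trees, and of the trees $r\wedge\Phi$ obtained by grafting such a forest onto a tight vertex $r$.
  In this quotient,
  \[
    d(r\wedge\Phi)=\Phi-r\wedge d\Phi.
  \]
  Indeed, deleting $r$ gives $\Phi$.
  Merging a loose vertex into $r$ gives an element of $S(J;V)$.
  The remaining deletions are exactly those allowed in $\Phi$, and they leave at least two trees in $\Phi$.
  Hence $h(\Phi)=r\wedge\Phi$ and $h(r\wedge\Phi)=0$ define a map with $dh+hd=\id$.

  All these complexes split according to the number $\ell$ of loose vertices, which we write as a subscript.
  By the previous paragraph and~\eqref{eq loose},
  \[
    H\bigl(F_\ell(J;V)\bigr)\cong H\bigl(S_\ell(J;V)\bigr)\cong\bigoplus_{Y\subsetneq V}H\bigl(F_{\ell-1}(J;Y)\bigr).
  \]
  Since $S_0(J;V)=0$, the lemma follows by induction on $\ell$, for all $V$ at once.
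\end{proof}

\begin{theorem}\label{thm bar}
  The cohomology of $B(J;V)$ is concentrated in degree zero.
\end{theorem}

\begin{proof}
  We use induction on $|J|$.
  If $J=\{j\}$, every vertex is an $\iota$, so $B(\{j\};V)=F(\{j\};V)$ lies in degree zero.

  Let $|J|\geq2$ and choose $j_0\in J$.
  By Lemma~\ref{lem forests}, we may replace $B(J;V)$ by its quotient $Q=B(J;V)/S(J;V)$, which is spanned by the trees with a tight bottom vertex $r$.
  Such a tree is uniquely of the form $T\wedge\Phi\wedge r$, where $T$ is the branch containing $j_0$ and $\Phi$ is the forest of the other branches (Figure~\ref{fig roots}, right).
  Here $T$ is any tree on a set $A$ with $j_0\in A\subsetneq J$, and $\Phi$ is any forest on $J\setminus A$, subject only to the condition that their outputs $X$ and $Y$ satisfy $X\sqcup Y=V$.
  The degree of the tree is the sum of the degrees of $T$ and $\Phi$.

  Merging a loose vertex into $r$ gives zero in $Q$.
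  The remaining terms of $d$ are of three kinds.
  \begin{enumerate}[nosep]
    \item The bottom vertex of $T$ is tight and is merged into $r$. As it has at least two inputs, the set $A$ becomes strictly smaller.
    \item Another vertex of $T$ is deleted. These terms form the differential of $B(A;X)$.
    \item A vertex of $\Phi$ is deleted. These terms form the differential of $F(J\setminus A;Y)$.
  \end{enumerate}
  The conditions $|A|\leq a$ thus define a finite filtration of $Q$ by subcomplexes, whose $a$-th quotient is
  \[
    \bigoplus_{\substack{j_0\in A\subsetneq J\\ |A|=a}}\ \bigoplus_{X\sqcup Y=V}B(A;X)\otimes F(J\setminus A;Y).
  \]
  By Lemma~\ref{lem forests} and the K\"unneth formula, every quotient is acyclic except possibly the last, where $|J\setminus A|=1$.
  Therefore
  \begin{equation}\label{eq recursion}
    H\bigl(B(J;V)\bigr)\cong\bigoplus_{j\in J\setminus\{j_0\}}\ \bigoplus_{X\sqcup Y=V}H\bigl(B(J\setminus\{j\};X)\bigr)\otimes B(\{j\};Y),
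  \end{equation}
  and the right-hand side lies in degree zero by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
  Proposition~\ref{prop presentation} presents $\Disj$ as a quadratic-linear operad satisfying (ql1) and (ql2), and identifies $q\Disj$ with $\gr\Disj$ as a weight-graded operad.
  Theorem~\ref{thm bar}, with $J=\{1,\dots,k\}$, is condition (K).
\end{proof}

\begin{remark}
  The proof uses only that the colors are sets and that a union of two disjoint colors is a color.
  It applies, for instance, to the open subsets of a manifold that are finite disjoint unions of disks.
  It does not apply to the operad colored by single disks, which is studied through the full bar construction in~\cite{BSV23,ET26}.
\end{remark}

\section{Generators of the resolution and examples}\label{sec consequences}

In characteristic zero, Theorem~\ref{thmA} gives the resolution $\hoDisj=\Omega\Disj^{\antishriek}\to\Disj$ and the homotopy transfer theorem for its algebras, by the general theory~\cite[Sections~7.8 and~10.3]{LV12}.
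The cooperad $\Disj^{\antishriek}$ is $q\Disj^{\antishriek}$ equipped with a differential, and our computation also determines its size.

\begin{corollary}\label{cor basis}
  The space $\Disj^{\antishriek}\binom{V}{U_1,\dots,U_k}$ has a basis indexed by the pairs consisting of an ordering of $\{2,\dots,k\}$ and a family of chains of open sets
  \[
    U_i=U_{i1}\subsetneq\dots\subsetneq U_{is_i}\quad(1\leq i\leq k)
    \qquad\text{with}\qquad U_{1s_1}\sqcup\dots\sqcup U_{ks_k}=V.
  \]
  The corresponding basis element has weight $k-1+\sum_i(s_i-1)$.
\end{corollary}

\begin{proof}
  Apply~\eqref{eq recursion} repeatedly with $j_0=1$, recording the order in which the leaves are removed.
  The space $B(\{j\};Y)$ has as a basis the strict chains from $U_j$ to $Y$.
  The weight $k-1+\ell$ is as stated because~\eqref{eq recursion} preserves $\ell$.
\end{proof}

These families of chains are the ones that index the operations of a homotopy prefactorization algebra in~\cite[Theorem~B]{IR24}.
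We refer to that paper for the explicit relations among these operations, which are not part of Theorem~\ref{thmA} and which we do not rederive.

\begin{example}
  If $M=\emptyset$, then $\Disj=\Com$ and no vertex is loose.
  Lemma~\ref{lem forests} reduces to the homotopy $h$, and we recover that $\Com$ is Koszul, with a Koszul dual of dimension $(k-1)!$ in arity $k$.
\end{example}

\begin{example}
  Let $k=2$ and $U_1\sqcup U_2\subsetneq V$, and consider the trees with one loose vertex.
  In degree one there is only the corolla $m^V_{U_1,U_2}$.
  In degree zero there is always $\iota\circ\mu$.
  There is also $\mu\circ_1\iota$ if $V\setminus U_2$ is open, and $\mu\circ_2\iota$ if $V\setminus U_1$ is open.
  The differential sends each of these trees to the corolla, up to sign.
  The cohomology thus lies in degree zero, and its dimension is the number of open sets in the list $V\setminus U_1$, $V\setminus U_2$, in agreement with Corollary~\ref{cor basis}.
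  For two disjoint nonempty intervals in $V=\RR$, it is zero.
\end{example}

\end{document}
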